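\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\vec{n}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of the Rigidity Estimate\\ for Clamped Hyperbolic Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Yao proved a nonlinear rigidity estimate with factor $h^{-4/3}$ for
laterally clamped shells of thickness $h$ whose mid-surface is negatively curved
and either minimal or ruled. We give a short proof of this theorem and of the
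accompanying estimate on the mid-surface. The tangential displacement is controlled
by a one-sided Poincar\'e inequality along a vector field, so that ruled surfaces
require neither asymptotic coordinates nor an equilibrium stress. The shell estimate
follows by splitting the Fourier transform of the displacement at frequency
$h^{-1/3}$. The only non-elementary tool is the Friesecke--James--M\"uller theorem
on cells of size $h$.
\end{abstract}

\section{Main Result}

Let $S=\alpha(\omega)$, where $\omega\subset\R^2$ is a compact region with piecewise
smooth boundary and $\alpha$ is a smooth embedding of a neighborhood of $\omega$
into $\R^3$. We identify functions on $S$ with functions of $x=(x_1,x_2)\in\omega$
and put $\partial_i=\alpha_{x_i}$. We write $\nabla$ for differentiation in $\R^3$,
$D$ for the covariant derivative of $S$, $\n$ for the unit normal, and
$\Pi=\nabla\n$. The Gaussian curvature is assumed negative at every point of $S$.
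Two classes of surfaces are considered.

\medskip
{\bf Assumption (M):} $S$ is minimal and the chart is asymptotic, that is,
$\tr\Pi=0$ and $\Pi(\partial_1,\partial_1)=\Pi(\partial_2,\partial_2)=0$ on $S$.

\smallskip
{\bf Assumption (R):} $S$ is ruled, with $\omega=[0,1]^2$ and
$\alpha(x)=\sigma(x_1)+x_2\delta(x_1)$ on $\omega$.

\subsection{Rigidity Theorems}

We split a displacement $y:S\to\R^3$ as $y=W+w\n$ with $W$ tangent, and denote its
linear strain by $\Up(y)=\sym DW+w\Pi$. Thus $\Up(y)(X,X)=\ip{\nabla_Xy}{X}$ for
tangent vectors $X$. Matrices and tensors carry the Frobenius norm. The next two
statements are Theorems 1.1 and 1.2 of Chen and Yao \cite{CY1}.

\begin{thm}\label{thm2d}
Under {\bf (M)} or {\bf (R)} there is $C>0$ with the following property. If
$y=W+w\n\in H^1_0(S,\R^3)$ and $u_*$ is the differential of $u(p)=p+y(p)$, then
\begin{equation}\label{2d}
\|W\|_{L^2(S)}+\|w\|_{(H^1(S))'}+\|\Up(y)\|_{L^1(S)}
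\le C\|(u_*^Tu_*)^{1/2}-\id\|_{L^2(S)}.
\end{equation}
\end{thm}

Let $S_h=\{p+t\n(p):p\in S,\ |t|\le h/2\}$, and let $\mathcal H^1_0(S_h,\R^3)$
consist of the $H^1$ displacements that vanish on the part of $\partial S_h$ lying
over $\partial S$.

\begin{thm}\label{thm3d}
Under {\bf (M)} or {\bf (R)} there are $C,h_0>0$ such that
\begin{equation}\label{3d}
\|\nabla y\|^2_{L^2(S_h)}\le Ch^{-4/3}\|\dist(I+\nabla y,SO(3))\|^2_{L^2(S_h)}
\end{equation}
whenever $0<h<h_0$ and $y\in\mathcal H^1_0(S_h,\R^3)$.
\end{thm}

Both theorems are proved in full below. Their application to $\Gamma$-limits, for
which see \cite{CY1,CY2}, is not treated here.

\subsection{Earlier Work}

The exponent $4/3$ was first obtained for the linear Korn inequality
\cite{H1,Yao}. For the nonlinear problem, \cite{CY0} reached every exponent above
$11/6$. The proof of \eqref{3d} in \cite{CY1} rests on an asymptotic chart and a
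positive equilibrium stress, both of which have to be constructed when $S$ is ruled.
It then regularizes $y$ by a Hodge decomposition and estimates the normal derivative
separately in several energy regimes.

The closest work, and the simplest proof we know of, is the later paper \cite{CY2}
of the same authors, which also allows $C^2$ surfaces and shows that $4/3$ is
optimal. It assumes an asymptotic chart on a square and a positive stress, and it
reaches ruled patches through a separate appendix. To pass to the shell, it glues
local rotations by a partition of unity and integrates the thickness average of $y$
by parts against the resulting field.

The present proof removes these constructions in two ways.
\begin{itemize}
\item Lemma \ref{poincare} requires only a vector field, rather than a chart adapted
to it, and is indifferent to the shape of the boundary. On a ruled surface it bounds
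$W$ directly. No asymptotic chart, stress, transport equation or preliminary $L^1$
estimate is needed. On a minimal surface it leaves one product to be estimated.
\item In the shell we work with $y$ itself. The surface estimate bounds the
frequencies below $h^{-1/3}$, and a translation estimate bounds those above. There
is no rotation field, partition of unity or thickness average.
\end{itemize}

Several ingredients are retained. The one-sided bound on the strain, the idea of
using it in both directions along asymptotic curves, and the estimate of $w$ are
from \cite{CY1}. The short derivation of the $L^1$ bounds under (M), the use of
slices with an error $h|\nabla y|$, and the recovery of the normal derivative from
a nearest rotation appear in \cite{CY2}. Translation estimates of the kind used
below go back to \cite[Section 4]{FJM1}. Harutyunyan \cite{H2} showed that rigidity
of a thin domain can be reduced to a bound on the displacement. Our frequency
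splitting plays the role of his interpolation inequality.

\section{Proof of Rigidity Theorems}

Throughout, $C$ and $c$ are positive constants independent of $h$ and of the
functions being estimated, and $v_\pm=\max\{\pm v,0\}$. We prove the following two
statements.

\begin{thm}\label{A}
Assume {\bf (M)} or {\bf (R)}. If $y=W+w\n\in H^1_0(S,\R^3)$ and
$0\le f\in L^2(S)$ satisfy $\Up(y)\le f\,\id$ almost everywhere, as quadratic forms,
then
\begin{equation}\label{onesided}
\|W\|_{L^2(S)}+\|w\|_{(H^1(S))'}+\|\Up(y)\|_{L^1(S)}\le C\|f\|_{L^2(S)}.
\end{equation}
\end{thm}

\begin{thm}\label{B}
If the conclusion of Theorem \ref{A} is valid on $S=\alpha(\omega)$, then
\eqref{3d} is valid for all small $h$ and all $y\in\mathcal H^1_0(S_h,\R^3)$.
\end{thm}

\noindent{\bf Proof of Theorems \ref{thm2d} and \ref{thm3d}:}
Let $U=(u_*^Tu_*)^{1/2}$. For every unit tangent vector $\tau$,
\[
\Up(y)(\tau,\tau)=\ip{u_*\tau}{\tau}-1\le|u_*\tau|-1=|U\tau|-1\le|U-\id|.
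\]
So \eqref{2d} is \eqref{onesided} with $f=|U-\id|$. Theorems \ref{A} and \ref{B}
together give Theorem \ref{thm3d}. \qed

\subsection{Proof of Theorem \ref{A}}

For a function with zero boundary values, an upper bound on one directional
derivative is enough for a Poincar\'e inequality.

\begin{lem}\label{poincare}
Let $X$ be a smooth tangent field on $S$ such that $X\psi=1$ for some
$\psi\in C^\infty(S)$, and let $K\ge0$. There is $C>0$ such that, for
$v\in H^1_0(S)$ and $0\le g\in L^2(S)$,
\[
Xv\le K|v|+g\ \text{ a.e.}\qquad\Longrightarrow\qquad\int_Sv^2\le C\int_Sg|v|.
\]
\end{lem}

\begin{proof}
Put $\lambda=2K+2+\max_S|\dv X|$ and $\rho=e^{-\lambda\psi}$. Since
$\int_S\dv(\rho v_+^2X)=0$,
\[
(2K+2)\int_S\rho v_+^2\le\int_S(\lambda-\dv X)\rho v_+^2
=2\int_S\rho v_+Xv\le2K\int_S\rho v_+^2+2\int_S\rho gv_+.
\]
Hence $\int_Sv_+^2\le C\int_Sgv_+$. The hypotheses are unchanged when $(X,\psi,v)$
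is replaced by $(-X,-\psi,-v)$, so the same bound holds for $v_-$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}:}
Write $\Up=\Up(y)$. For a smooth tangent field $X$, the product rule gives
\begin{equation}\label{product}
X\ip{W}{X}+w\Pi(X,X)=\Up(X,X)+\ip{W}{D_XX}.
\end{equation}
The tensor $f\,\id-\Up$ is positive semidefinite, so its norm is at most its trace.
Therefore $|\Up|\le4f-\tr\Up=4f-\dv W-w\tr\Pi$, and
\begin{equation}\label{trace}
\|\Up\|_{L^1(S)}\le4\int_Sf-\int_Sw\tr\Pi.
\end{equation}

\medskip
{\bf Step 1:} The tangential component.
Under either assumption $\Pi(\partial_2,\partial_2)=0$, so negative curvature forces
$b:=\Pi(\partial_1,\partial_2)\ne0$. The frame
\[
X_1=\partial_1-\frac{\Pi(\partial_1,\partial_1)}{2b}\,\partial_2,\qquad X_2=\partial_2
\]
satisfies $\Pi(X_i,X_i)=0$, $\Pi(X_1,X_2)=b$ and $X_ix_i=1$. Put $W_i=\ip{W}{X_i}$,
so that $|W|$ is comparable to $|W_1|+|W_2|$. By \eqref{product},
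\begin{equation}\label{system}
X_iW_i=\Up(X_i,X_i)+\ip{W}{D_{X_i}X_i}\le C(f+|W_1|+|W_2|),\qquad i=1,2.
\end{equation}
Apply Lemma \ref{poincare} to $W_i$ with $\psi=x_i$ and $g=C(f+|W_{3-i}|)$. Adding
the two results gives
\begin{equation}\label{cross}
\|W\|^2_{L^2(S)}\le C\|f\|_{L^2(S)}\|W\|_{L^2(S)}+C\int_S|W_1W_2|.
\end{equation}

\emph{Under} (R) we have $D_{X_2}X_2=0$, because $\alpha_{x_2x_2}=0$. Thus
$X_2W_2\le Cf$, and Lemma \ref{poincare} gives
$\|W_2\|_{L^2(S)}\le C\|f\|_{L^2(S)}$. The last term of \eqref{cross} is then at
most $C\|f\|_{L^2(S)}\|W\|_{L^2(S)}$.

\emph{Under} (M) we have $X_i=\partial_i$, and \eqref{trace} gives
$\|\Up\|_{L^1(S)}\le C\|f\|_{L^2(S)}$. Let $\rho=e^{-\lambda(x_1+x_2)}$. Integration
by parts and the equality in \eqref{system} yield
\[
\lambda\sum_i\int_\omega\rho|W_i|\,dx
\le\sum_i\int_\omega\rho|\partial_iW_i|\,dx
\le C_0\int_\omega\rho\,\big(|\Up|+|W_1|+|W_2|\big)\,dx,
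\]
with $C_0$ independent of $\lambda$. For $\lambda=2C_0$ the terms containing $W_i$ on
the right are at most half of the middle sum. Hence
$\|\partial_iW_i\|_{L^1(\omega)}\le C\|f\|_{L^2(S)}$. Now extend $W_i$ by zero and
argue as in Gagliardo's proof of the Sobolev inequality \cite{G}. We have
\[
|W_1(x)|\le\int_\R|\partial_1W_1(s,x_2)|\,ds,\qquad
|W_2(x)|\le\int_\R|\partial_2W_2(x_1,s)|\,ds,
\]
so Fubini's theorem gives
\[
\int_\omega|W_1W_2|\,dx
\le\|\partial_1W_1\|_{L^1(\omega)}\|\partial_2W_2\|_{L^1(\omega)}
\le C\|f\|^2_{L^2(S)}.
\]

In both cases \eqref{cross} implies $\|W\|_{L^2(S)}\le C\|f\|_{L^2(S)}$.

\medskip
{\bf Step 2:} The normal component and the strain.
The fields $Z_\pm=X_1\pm X_2/(2b)$ satisfy $\Pi(Z_\pm,Z_\pm)=\pm1$. By
\eqref{product},
\[
\pm w\le C(f+|W|)-Z_\pm\ip{W}{Z_\pm}.
\]
Given $\varphi\in H^1(S)$, multiply these two inequalities by $\varphi_\pm$, add
them, and integrate by parts. Since $W$ has zero trace, Step 1 gives
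\[
\int_Sw\varphi\le C\int_S(f+|W|)|\varphi|
+\sum_\pm\int_S\ip{W}{Z_\pm}\dv(\varphi_\pm Z_\pm)
\le C\|f\|_{L^2(S)}\|\varphi\|_{H^1(S)}.
\]
This bounds $\|w\|_{(H^1(S))'}$. The choice $\varphi=-\tr\Pi$, combined with
\eqref{trace}, bounds $\|\Up\|_{L^1(S)}$. \qed

\begin{rem}
The proof also covers \cite[Theorems 2.1 and 2.2]{CY1}. There the chart is
asymptotic, and minimality is replaced by the existence of a symmetric tensor field
$A\ge c\,\id$ with $\dv A=0$ and $\ip{A}{\Pi}=0$. We used minimality only to bound
$\|\Up\|_{L^1(S)}$ in Step 1. Since $\int_S\ip{A}{\Up}=0$, that bound follows, as in
\cite{CY2}, from
$c\int_S|f\,\id-\Up|\le\int_S\ip{A}{f\,\id-\Up}=\int_Sf\tr A$.
\end{rem}

\subsection{Proof of Theorem \ref{B}}

We use the rigidity theorem of Friesecke, James and M\"uller
(\cite[Theorem 3.1]{FJM1}, \cite[Theorem 5]{FJM2}): \emph{if $V\subset\R^3$ is a
bounded Lipschitz domain and $u\in H^1(V,\R^3)$, then some $R\in SO(3)$ satisfies
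\begin{equation}\label{FJM}
\|\nabla u-R\|_{L^2(V)}\le C(V)\|\dist(\nabla u,SO(3))\|_{L^2(V)}.
\end{equation}
The constant is invariant under dilations, and can be chosen uniformly for domains
that are bi-Lipschitz equivalent with uniform Lipschitz constants.}

The map $\Phi(x,t)=\alpha(x)+t\n(x)$ is a bi-Lipschitz diffeomorphism, with bounded
second derivatives, on a fixed neighborhood of $\omega\times\{0\}$. Take $h<1$ so
small that this neighborhood contains all $(x,t)$ with $\dist(x,\omega)\le4h$ and
$|t|\le h/2$. Put $J=(-h/2,h/2)$, and let $\|\cdot\|$ be the norm of
$L^2(\R^2\times J)$.

Given $y\in\mathcal H^1_0(S_h,\R^3)$, extend $Y=y\circ\Phi$ and
$F=(\nabla y)\circ\Phi$ by zero from $\omega\times J$ to $\R^2\times J$. By the
lateral boundary condition, $Y\in H^1(\R^2\times J,\R^3)$, and almost every slice
$y^t=Y(\cdot,t)$ belongs to $H^1_0(S,\R^3)$. Set
\[
G=\nabla_xY=F\,\nabla_x\Phi,\qquad d=\dist(I+F,SO(3)),\qquad f=d+kh|F|,
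\]
where $k=1+\max_S|\Pi|$. All three vanish for $x\notin\omega$. After a change of
variables, the estimate to be proved is $\|F\|\le Ch^{-2/3}\|d\|$. A hat will denote
the unitary Fourier transform in $x$.

\medskip
{\bf Step 1:} Two pointwise bounds.
At a point of $\omega\times J$, let $R$ be a rotation nearest to $I+F$. For a unit
tangent vector $\tau$ we have $\nabla_\tau y^t=F(\tau+t\nabla_\tau\n)$, and hence
\[
|\nabla_\tau y^t-(R-I)\tau|\le f.
\]
Now $\ip{(R-I)\tau}{\tau}\le0$. Moreover $R-I$ is controlled by its tangential part:
if $\tau_1,\tau_2$ are orthonormal and $\tau_1\times\tau_2=\n$, then
$(R-I)\n=(R-I)\tau_1\times R\tau_2+\tau_1\times(R-I)\tau_2$. These two facts give,
respectively,
\begin{equation}\label{pointwise}
\Up(y^t)\le f\,\id\qquad\text{and}\qquad|F|\le d+|R-I|\le C(|G|+f).
\end{equation}

\medskip
{\bf Step 2:} Low frequencies.
By \eqref{pointwise}, the estimate \eqref{onesided} applies to almost every slice
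$y^t=W+w\n$. The normal and the area density are smooth, so for
$\varphi\in H^1(\R^2,\R^3)$,
\[
\int_{\R^2}\ip{y^t}{\varphi}\,dx
=\int_\omega\big(\ip{W}{\varphi}+w\ip{\n}{\varphi}\big)\,dx
\le C\|f(\cdot,t)\|_{L^2(\R^2)}\|\varphi\|_{H^1(\R^2)}.
\]
Thus $\|y^t\|_{H^{-1}(\R^2)}\le C\|f(\cdot,t)\|_{L^2(\R^2)}$. We have
$|\widehat G|=|\xi||\widehat Y|$, and $|\xi|^2(1+|\xi|^2)\le2h^{-4/3}$ for
$|\xi|\le h^{-1/3}$. Therefore
\begin{equation}\label{low}
\int_J\int_{|\xi|\le h^{-1/3}}|\widehat G|^2\,d\xi\,dt
\le2h^{-4/3}\int_J\int_{\R^2}\frac{|\widehat Y|^2}{1+|\xi|^2}\,d\xi\,dt
\le Ch^{-4/3}\|f\|^2.
\end{equation}

\medskip
{\bf Step 3:} High frequencies.
Let $Q_r(a)=\{x:|x-a|<r\}\times J$. For each $a\in\R^2$ there is a rotation $R_a$
with
\[
\int_{Q_{2h}(a)}|I+F-R_a|^2\le C\int_{Q_{2h}(a)}d^2.
\]
If $Q_{2h}(a)$ misses $\omega\times J$, take $R_a=I$. Otherwise apply \eqref{FJM} to
$\id+y$, with $y$ extended by zero, on $\Phi(Q_{2h}(a))$. After dilation by $1/h$
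these domains are uniformly bi-Lipschitz images of one cylinder, so $C$ does not
depend on $a$ or $h$.

For $z\in\R^2$ with $|z|\le h$, the triangle inequality eliminates $R_a$:
\[
\int_{Q_h(a)}|F(x+z,t)-F(x,t)|^2\,dx\,dt\le C\int_{Q_{2h}(a)}d^2.
\]
Integrating over $a\in\R^2$ and dividing by $h^2$, we get
$\|F(\cdot+z,\cdot)-F\|\le C\|d\|$. Since $\nabla_x\Phi$ and its derivatives are
bounded, Plancherel's theorem gives
\[
\int_J\int_{\R^2}|e^{iz\cdot\xi}-1|^2|\widehat G|^2\,d\xi\,dt
=\|G(\cdot+z,\cdot)-G\|^2\le C\big(\|d\|+h\|F\|\big)^2\le C\|f\|^2.
\]
Add the cases $z=(s,0)$ and $z=(0,s)$, and average over $s\in(0,h)$. The weight on
the left becomes
\[
2\sum_{j=1}^2\Big(1-\frac{\sin h\xi_j}{h\xi_j}\Big)\ge c\min\{1,h^2|\xi|^2\},
\]
which is at least $ch^{4/3}$ for $|\xi|>h^{-1/3}$. Hence
\begin{equation}\label{high}
\int_J\int_{|\xi|>h^{-1/3}}|\widehat G|^2\,d\xi\,dt\le Ch^{-4/3}\|f\|^2.
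\end{equation}

Together, \eqref{low} and \eqref{high} give $\|G\|\le Ch^{-2/3}\|f\|$. By
\eqref{pointwise} and the definition of $f$,
\[
\|F\|\le Ch^{-2/3}\|f\|\le Ch^{-2/3}\|d\|+Ch^{1/3}\|F\|.
\]
For small $h$ the last term is absorbed, which proves \eqref{3d}. \qed

\begin{thebibliography}{9}

\bibitem{CY0} L.-B. Chen and P.-F. Yao, On exponents of thickness in geometry
rigidity inequality for shells, arXiv:2503.18411.

\bibitem{CY1} L.-B. Chen and P.-F. Yao, Rigidity estimate for hyperbolic shells and
its application in $\Gamma$-limit theory, arXiv:2606.15827.

\bibitem{CY2} L.-B. Chen and P.-F. Yao, Nonlinear rigidity and variational limits of
clamped hyperbolic shells, arXiv:2612.44227.

\bibitem{FJM1} G. Friesecke, R. D. James and S. M\"uller, A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three-dimensional
elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

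\bibitem{FJM2} G. Friesecke, R. D. James and S. M\"uller, A hierarchy of plate models
derived from nonlinear elasticity by Gamma-convergence, \emph{Arch. Ration. Mech.
Anal.} 180 (2006), 183--236.

\bibitem{G} E. Gagliardo, Propriet\`a di alcune classi di funzioni in pi\`u
variabili, \emph{Ricerche Mat.} 7 (1958), 102--137.

\bibitem{H1} D. Harutyunyan, Gaussian curvature as an identifier of shell rigidity,
\emph{Arch. Ration. Mech. Anal.} 226 (2017), 743--766.

\bibitem{H2} D. Harutyunyan, The asymptotically sharp geometric rigidity
interpolation estimate in thin bi-Lipschitz domains, arXiv:1902.03311.

\bibitem{Yao} P.-F. Yao, Linear strain tensors and optimal exponential of thickness
in Korn's inequalities for hyperbolic shells, arXiv:1807.11115.

\end{thebibliography}

\end{document}
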